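\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sch}{\mathfrak{S}}

\begin{document}

\title[Optimal Strichartz estimates in amalgam spaces]{The optimal range of Strichartz estimates in Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the exponents for which the free Schr\"odinger evolution maps $L^2(\R^d)$ into $W(L^{q_1},L^{q_2})_tW(\F L^p,L^r)_x$, and prove retarded estimates for any two such sets of exponents. The range is larger than the one obtained by Cordero and Nicola. It also shows that neither their threshold $q=4$ nor their Lorentz space at the threshold can be improved, which answers a question they raised. The result is then extended to orthonormal systems.
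\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
i\partial_tu+\Delta u=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
in $\R\times\R^d$, $d\ge1$. Its solution $u(t)=e^{it\Delta}u_0$ satisfies the Strichartz estimates
\[
\|e^{it\Delta}u_0\|_{L^q_tL^r_x}\lesssim\|u_0\|_{L^2}
\]
for all \emph{Schr\"odinger admissible} pairs, that is, for $q,r\ge2$, $2/q+d/r=d/2$, $(q,r,d)\ne(2,\infty,2)$; see \cite{KT}. Here one exponent has to account both for singularities and for decay. In a Wiener amalgam space $W(B,C)$ \cite{Fei}, the former are measured by $B$ and the latter by $C$.

Cordero and Nicola \cite{CN1} proved that
\begin{equation}\label{CN}
\|e^{it\Delta}u_0\|_{W(L^{q/2},L^q)_tW(\F L^{r'},L^r)_x}\lesssim\|u_0\|_{L^2}
\end{equation}
for Schr\"odinger admissible pairs with $q>4$, together with dual and retarded estimates. For $q=4$, $d\ge2$, they obtained the same with the Lorentz space $L^{r',2}$ in place of $L^{r'}$, and they asked what happens for $2\le q<4$. In \cite{CN2} they showed that the time exponents in \eqref{CN} are sharp, but left the necessity of the threshold $q\ge4$ open. They also proved there, for all Schr\"odinger admissible pairs, that
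\begin{equation}\label{CN2}
\|e^{it\Delta}u_0\|_{W(L^\infty,L^q)_tW(\F L^2,L^r)_x}\lesssim\|u_0\|_{L^2}.
\end{equation}

In this paper we let the four exponents vary independently and determine the exact range. Put
\[
p_*=\frac{2d}{d+1}.
\]
We call $(q_1,q_2,p,r)\in[1,\infty]^4$ an \emph{admissible quadruple} if
\begin{gather}
q_2\ge2,\qquad\frac2{q_2}+\frac dr\le\frac d2,\qquad(q_2,r,d)\ne(2,\infty,2),\label{A1}\\
\frac1p+\frac1r\le1,\qquad d\Big(\frac1p-\frac12\Big)\le\frac1{q_1},\qquad p>p_*.\label{A2}
\end{gather}

\begin{theorem}\label{main}
Let $1\le q_1,q_2,p,r\le\infty$. The homogeneous estimate
\begin{equation}\label{hom}
\|e^{it\Delta}u_0\|_{W(L^{q_1},L^{q_2})_tW(\F L^p,L^r)_x}\lesssim\|u_0\|_{L^2}
\end{equation}
holds if and only if $(q_1,q_2,p,r)$ is admissible. For any two admissible quadruples $(q_1,q_2,p,r)$ and $(\tilde q_1,\tilde q_2,\tilde p,\tilde r)$ we also have the dual estimate
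\begin{equation}\label{dual}
\Big\|\int e^{-is\Delta}F(s)\,ds\Big\|_{L^2}\lesssim\|F\|_{W(L^{\tilde q_1'},L^{\tilde q_2'})_tW(\F L^{\tilde p'},L^{\tilde r'})_x}
\end{equation}
and the retarded estimate
\begin{multline}\label{ret}
\Big\|\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds\Big\|_{W(L^{q_1},L^{q_2})_tW(\F L^p,L^r)_x}\\
\lesssim\|F\|_{W(L^{\tilde q_1'},L^{\tilde q_2'})_tW(\F L^{\tilde p'},L^{\tilde r'})_x}.
\end{multline}
\end{theorem}

In \eqref{dual} and \eqref{ret} we take $F\in L^1_tL^2_x$, only so that the integrals are defined.

The estimates \eqref{CN} and \eqref{CN2} correspond to $p=r'$ and $p=2$. Both families satisfy $2/q_2+d(1/p-1/2)\le1$, and so does everything that follows from them by complex interpolation and inclusions. Theorem \ref{main} removes this restriction: the best decay in time and the best local regularity in space can be had simultaneously. On the other hand, for $p=r'$ the condition $p>p_*$ means $q>4$. Hence \eqref{CN} is false for $2\le q\le4$, and remains false with any other time exponents.

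At the endpoint $p=p_*$ there is an equally complete answer in the Lorentz scale.

\begin{theorem}\label{endpoint}
Let $d\ge2$ and $1\le q_1,q_2,r,\sigma\le\infty$. The estimate
\begin{equation}\label{homL}
\|e^{it\Delta}u_0\|_{W(L^{q_1},L^{q_2})_tW(\F L^{p_*,\sigma},L^r)_x}\lesssim\|u_0\|_{L^2}
\end{equation}
holds if and only if \eqref{A1} holds and
\[
r\ge\frac{2d}{d-1},\qquad q_1\le2,\qquad\sigma\ge2.
\]
In \eqref{dual} and \eqref{ret}, either or both quadruples may be of this endpoint type, with $\F L^p$ read as $\F L^{p_*,2}$ and $\F L^{\tilde p'}$ as $\F L^{p_*',2}$. If $p_*$ is replaced by any $p\in(1,p_*)$, then \eqref{homL} fails for all $q_1,q_2,r,\sigma$.
\end{theorem}

The endpoint theorem of \cite{CN1} is the case $(q_2,r)=(4,2d/(d-1))$. Theorem \ref{endpoint} continues it to all Schr\"odinger admissible pairs with $q\le4$, with the same local spaces. In particular, for $d\ge3$ the optimal substitute for \eqref{CN} at $q=2$ is
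\[
\|e^{it\Delta}u_0\|_{L^2_tW(\F L^{2d/(d+1),2},\,L^{2d/(d-2)})_x}\lesssim\|u_0\|_{L^2}.
\]
As an application, Theorem \ref{ons} below extends \eqref{hom} to orthonormal systems of data with coefficients in $\ell^a$. It gives the exact range of exponents apart from two borderline cases.

The proofs are carried out in phase space, where for bounded times the evolution is dominated by free transport. This point of view is that of Kato, Kobayashi and Ito \cite{KKI}. Takizawa \cite{Tak} used it to extend \eqref{CN}, locally in time and with the same exponents, to potentials of at most quadratic growth. We combine the transport estimates of \cite{CP,KT} with the dyadic argument of Keel and Tao \cite{KT}, applied only to well separated times. For the necessary conditions, randomization turns the domination into an equivalence. The counterexample at $p=p_*$ is then modelled on the one found by Bennett, Bez, Guti\'errez and Lee \cite{BBGL} for the transport equation.

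Orthonormal estimates in amalgam spaces are also considered in the preprint \cite{MMT}, for a different quantity, namely the amalgam norm of the density. It is indicated in \cite[Section 2.1]{MMT} that the local exponent $q/2$ in \eqref{CN} can be raised to $q$. For $r>2$ this is incompatible with \eqref{A2}, and we do not use that paper.

Section \ref{spaces} collects what we need on function spaces, and Section \ref{fixed} contains the fixed time estimates. The positive parts of Theorems \ref{main} and \ref{endpoint} are proved in Sections \ref{nonend} and \ref{end}, and the necessary conditions in Section \ref{nec}. Section \ref{appl} treats orthonormal systems.

\medskip\noindent\textbf{Notation.} The Fourier transform is $\hat f(\omega)=\int e^{-ix\cdot\omega}f(x)\,dx$. Points of the phase space $\R^{2d}$ are written $z=(x,\xi)$, $w=(y,\eta)$, and $dz=(2\pi)^{-d}dx\,d\xi$. We put $I_n=[n,n+1)$. The conjugate exponent of $p$ is $p'$. By $A\lesssim B$ we mean $A\le CB$ with $C$ depending only on $d$ and the exponents, and $A\asymp B$ means $A\lesssim B\lesssim A$.

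\section{Function spaces}\label{spaces}

\noindent\textbf{Lorentz spaces (\cite{BL}).} For $1<p<\infty$ and $1\le\sigma\le\infty$, the space $L^{p,\sigma}$ is defined by the finiteness of $\|\tau^{1/p}f^*(\tau)\|_{L^\sigma(d\tau/\tau)}$, where $f^*$ is the decreasing rearrangement of $f$. It has an equivalent translation invariant norm, it increases with $\sigma$, and $L^{p,p}=L^p$. From now on $Z$ is one of the spaces $L^p(\R^d)$, $1\le p\le\infty$, or $L^{p,\sigma}(\R^d)$. Correspondingly, $Z'$ is $L^{p'}$ or $L^{p',\sigma'}$.

\medskip\noindent\textbf{Wiener amalgam spaces (\cite{Fei,Gro}).} Let $g(y)=\pi^{-d/4}e^{-|y|^2/2}$ and
\[
g_z(y)=e^{i\xi\cdot y}g(y-x),\qquad Vf(z)=\langle f,g_z\rangle.
\]
Then $V:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry, and $|\langle g_w,g_z\rangle|=e^{-|z-w|^2/4}$. We use the norms
\[
\|f\|_{W(\F Z,L^r)}=\|Vf\|_{L^r_xZ_\xi},\qquad
\|h\|_{W(L^{q_1},L^{q_2})}=\big\|(\|h\|_{L^{q_1}(I_n)})_{n\in\mathbb Z}\big\|_{\ell^{q_2}}.
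\]
They are equivalent to those of \cite{CN1}, which are defined with a compactly supported window. For functions of $(t,x,\xi)$ we write
\[
\Y=W(L^{q_1},L^{q_2})_tL^r_xZ_\xi,\qquad \Y'=W(L^{q_1'},L^{q_2'})_tL^{r'}_xZ'_\xi,
\]
and $\tY,\tY'$ for a second set of exponents.

\begin{lemma}\label{basic}
Let $\Gamma(z)=e^{-c|z|^2}$, $c>0$, and let $r_0\le r$, $p_0\le p$.
\begin{itemize}
\item[(i)] \emph{Convolution.} Convolution with $\Gamma$ is bounded from $L^{r_0}Z$ to $L^rZ$, from $L^{r_0}L^{p_0}$ to $L^rL^p$, and from $L^rZ$ to $L^\infty(\R^{2d})$.
\item[(ii)] \emph{Inclusions.} For $c=1/4$ we have $|VV^*\phi|\le\Gamma*|\phi|$. In particular $|Vf|\le\Gamma*|Vf|$, and $W(\F L^{p_0},L^{r_0})\hookrightarrow W(\F L^p,L^r)$.
\item[(iii)] \emph{Complex interpolation.} The Riesz--Thorin theorem holds for linear maps and bilinear forms on mixed norm Lebesgue spaces.
\item[(iv)] \emph{Duality.} $\|h\|_\Y\asymp\sup|\iint h\bar\psi\,dz\,dt|$, the supremum being over bounded, compactly supported $\psi$ with $\|\psi\|_{\Y'}\le1$.
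\end{itemize}
\end{lemma}

Part (i) follows from the inequalities of Minkowski, Young and H\"older, and (ii) from the formula for $|\langle g_w,g_z\rangle|$. Parts (iii) and (iv) are standard; see \cite{BP,BL}. We also need one embedding from real interpolation. It is a continuous case of a result in \cite[Section 2]{CN1}.

\begin{lemma}\label{real}
If $2<r<\infty$ and $\theta=1-2/r$, then
\[
L^{r'}_xL^{r,2}_\xi\hookrightarrow(L^2_xL^2_\xi,L^1_xL^\infty_\xi)_{\theta,2}.
\]
\end{lemma}

\begin{proof}
Let $N(x)=\|\phi(x,\cdot)\|_{L^{r,2}}$, with $\int N^{r'}dx=1$. All integrals in $x$ below are over $\{N>0\}$. Let $K$ be the $K$-functional of the couple $(L^2,L^\infty)$, and recall that $(L^2,L^\infty)_{\theta,2}=L^{r,2}$. Given $\tau>0$, truncate $\phi(x,\cdot)$ so as to obtain $\phi=\phi_0+\phi_1$ with
\[
\|\phi_0(x,\cdot)\|_2+\tau N(x)^{-r'/2}\|\phi_1(x,\cdot)\|_\infty\lesssim K\big(\tau N(x)^{-r'/2},\phi(x,\cdot)\big).
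\]
By Cauchy--Schwarz, $\|\phi_1\|^2_{L^1L^\infty}\le\int N^{-r'}\|\phi_1(x,\cdot)\|_\infty^2\,dx$. Hence
\[
\big(\|\phi_0\|_{L^2L^2}+\tau\|\phi_1\|_{L^1L^\infty}\big)^2\lesssim\int K\big(\tau N(x)^{-r'/2},\phi(x,\cdot)\big)^2dx.
\]
Integrating against $\tau^{-2\theta}d\tau/\tau$ gives the bound $\int N^{2-r'\theta}dx=\int N^{r'}dx=1$.
\end{proof}

\section{Fixed time estimates}\label{fixed}

Set $T_t=Ve^{it\Delta}$. By Plancherel's theorem,
\begin{equation}\label{Tformula}
|T_tf(x,\xi)|=c_d\Big|\int e^{i(x\cdot\omega-t|\omega|^2)}e^{-|\omega-\xi|^2/2}\hat f(\omega)\,d\omega\Big|.
\end{equation}
The operator $T_tT_s^*$ has kernel $\langle e^{i(t-s)\Delta}g_w,g_z\rangle$. We write
\[
k_t(z,w)=|\langle e^{it\Delta}g_w,g_z\rangle|,\qquad\K_t\phi(z)=\int k_t(z,w)\phi(w)\,dw,
\]
and denote free transport by $S_t\phi(x,\xi)=\phi(x-2t\xi,\xi)$.

\begin{lemma}
We have
\begin{equation}\label{kernel}
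k_t(z,w)=(1+t^2)^{-d/4}\exp\Big(-\frac{|\xi-\eta|^2}4-\frac{|x-y-t(\xi+\eta)|^2}{4(1+t^2)}\Big).
\end{equation}
If $|t|\le1$, $u=x-y-2t\eta$ and $v=\xi-\eta$, then
\begin{equation}\label{twosided}
2^{-d/4}e^{-|u|^2-|v|^2}\le k_t(z,w)\le e^{-(|u|^2+|v|^2)/24}.
\end{equation}
In particular, with $\Gamma(z)=e^{-|z|^2/24}$,
\begin{equation}\label{domin}
\K_t|\phi|\le\Gamma*S_t|\phi|,\qquad|t|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Up to a factor of modulus one, which equals $1$ if $\xi=\eta=0$,
\begin{equation}\label{gauss}
\langle e^{it\Delta}g_w,g_z\rangle=\pi^{-d/2}\int e^{-it|\omega|^2+i(x-y)\cdot\omega}e^{-(|\omega-\xi|^2+|\omega-\eta|^2)/2}\,d\omega.
\end{equation}
Substituting $\omega=\zeta+(\xi+\eta)/2$ and computing the Gaussian integral gives \eqref{kernel}. Next, $x-y-t(\xi+\eta)=u-tv$. For $|t|\le1$ we have $|u-tv|^2\le2|u|^2+2|v|^2$ and $|u|^2\le2|u-tv|^2+2|v|^2$, which give \eqref{twosided}. The change of variable $y\mapsto y-2t\eta$ gives \eqref{domin}.
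\end{proof}

The next result is a phase space form of the dispersive estimates in \cite[Section 3]{CN2}. The point is that the rate of decay does not depend on $p$.

\begin{proposition}\label{disp}
Let $2\le r\le\infty$, $r'\le p\le2$ and $|t-s|\ge1$. For $\phi,\psi\in L^2(\R^{2d})$,
\[
|\langle T_s^*\phi,T_t^*\psi\rangle|\lesssim|t-s|^{-d(\frac12-\frac1r)}\|\phi\|_{L^{r'}L^{p'}}\|\psi\|_{L^{r'}L^{p'}}.
\]
\end{proposition}

\begin{proof}
By interpolation it suffices to treat $(p,r)=(2,2)$, $(2,\infty)$ and $(1,\infty)$. The first case holds because $T_t$ is an isometry. Put $\tau=t-s$. The second case follows from $k_\tau\le|\tau|^{-d/2}e^{-|\xi-\eta|^2/4}$ and Young's inequality in $\xi$. For the third, integrating \eqref{kernel} in the variables $\xi\pm\eta$ gives, uniformly in $x,y$,
\[
\iint k_\tau\,d\xi\,d\eta\asymp(1+\tau^2)^{d/4}|\tau|^{-d}\lesssim|\tau|^{-d/2}.\qedhere
\]
\end{proof}

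For the transport operator, a change of variable in $\xi$ gives
\begin{equation}\label{transdisp}
\|S_t\phi\|_{L^2}=\|\phi\|_{L^2},\qquad\|S_t\phi\|_{L^\infty_xL^1_\xi}\lesssim|t|^{-d}\|\phi\|_{L^1_xL^\infty_\xi}.
\end{equation}

\section{Strichartz estimates: non-endpoint case}\label{nonend}

In this section and the next, $\phi$ and $\psi$ belong to $L^1(\R;L^2(\R^{2d}))$ and vanish for large $|t|$. We put
\[
\Phi_m=\int_{I_m}T_s^*\phi(s)\,ds,\qquad\Psi_n=\int_{I_n}T_t^*\psi(t)\,dt,\qquad
Q(\phi,\psi)=\sum_{n-m\ge2}\langle\Phi_m,\Psi_n\rangle.
\]
All our estimates will follow from a local property of the space $\Y$,
\begin{equation}\label{L}
\big\|\K_t|h|\big\|_{L^{q_1}(I_0;L^rZ)}\lesssim\|h\|_{L^2(\R^{2d})},
\end{equation}
and a global property of the pair $(\tY,\Y)$,
\begin{equation}\label{G}
|Q(\phi,\psi)|\lesssim\|\phi\|_{\tY'}\|\psi\|_{\Y'}.
\end{equation}

\begin{proposition}\label{glue}
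Let $q_2,\tilde q_2\ge2$. Assume \eqref{L} for $\Y$ and $\tY$, and \eqref{G} for $(\Y,\Y)$ and $(\tY,\tY)$. If $q_2=\tilde q_2=2$, assume \eqref{G} also for $(\tY,\Y)$. Then
\begin{gather}
\Big\|\int T_t^*\psi(t)\,dt\Big\|_{L^2}\lesssim\|\psi\|_{\Y'},\label{dualphase}\\
\Big|\iint_{s<t}\langle T_s^*\phi(s),T_t^*\psi(t)\rangle\,ds\,dt\Big|\lesssim\|\phi\|_{\tY'}\|\psi\|_{\Y'}.\label{retphase}
\end{gather}
Consequently the homogeneous, dual and retarded estimates hold for these spaces.
\end{proposition}

\begin{proof}
Let $b_m$ be the norm of $\phi$ in $L^{\tilde q_1'}(I_m;L^{\tilde r'}\tilde Z')$, and $c_n$ that of $\psi$ in $L^{q_1'}(I_n;L^{r'}Z')$. Since $V$ is an isometry and $|VT_s^*h|\le\K_s^*|h|$, the dual form of \eqref{L} gives
\begin{multline*}
\iint_{I_0\times I_0}|\langle T_s^*\phi(s),T_t^*\psi(t)\rangle|\,ds\,dt\\
\le\Big\|\int_{I_0}\K_s^*|\phi(s)|\,ds\Big\|_{L^2}\Big\|\int_{I_0}\K_t^*|\psi(t)|\,dt\Big\|_{L^2}\lesssim b_0c_0.
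\end{multline*}
By the group law, the integral over $I_n\times I_n$ is likewise $\lesssim b_nc_n$. The same argument gives $\|\Phi_n\|_2\lesssim b_n$ and $\|\Psi_n\|_2\lesssim c_n$. As $q_2'\le2$,
\[
\Big\|\sum_n\Psi_n\Big\|_2^2\le3\sum_n\|\Psi_n\|_2^2+2|Q(\psi,\psi)|\lesssim\|\psi\|_{\Y'}^2.
\]
This is \eqref{dualphase}, and the same holds for $\tY$.

In \eqref{retphase}, the squares $I_n\times I_n$ contribute $\lesssim\|b\|_{\ell^2}\|c\|_{\ell^2}$, which is acceptable. The remainder is $\sum_{m<n}\langle\Phi_m,\Psi_n\rangle$. If $q_2=\tilde q_2=2$, we bound the terms with $m=n-1$ by $\sum b_{n-1}c_n$ and the others by \eqref{G}.

Otherwise $\kappa=1/q_2'+1/\tilde q_2'>1$, and we use the argument of Christ and Kiselev \cite{CK}. Normalize $\|\phi\|_{\tY'}=\|\psi\|_{\Y'}=1$. For a finite interval $J\subset\mathbb Z$ put
\[
\mu(J)=\sum_{n\in J}\big(b_n^{\tilde q_2'}+c_n^{q_2'}\big)\le2,\qquad
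M(J)=\Big|\sum_{m,n\in J,\ m<n}\langle\Phi_m,\Psi_n\rangle\Big|.
\]
Choose $n_0\in J$ so that the parts $J_-$ and $J_+$ of $J$ strictly to the left and to the right of $n_0$ satisfy $\mu(J_\pm)\le\mu(J)/2$. The pairs $m<n$ not contained in $J_-$ or in $J_+$ form the rectangles $J_-\times(J\setminus J_-)$ and $\{n_0\}\times J_+$. Applying \eqref{dualphase} to both factors on each rectangle, we get
\[
M(J)\le M(J_-)+M(J_+)+C\mu(J)^\kappa.
\]
Induction on the cardinality of $J$ yields $M(J)\le C(1-2^{1-\kappa})^{-1}\mu(J)^\kappa$, which proves \eqref{retphase}.

By Lemma \ref{basic} (iv), \eqref{dualphase} gives the homogeneous estimate. Taking $\phi=VF$, so that $T_s^*\phi(s)=e^{-is\Delta}F(s)$, we obtain the dual and retarded estimates. The restriction on the time support of $F$ is removed by truncation.
\end{proof}

\begin{lemma}\label{loc}
If $p\le2$ and \eqref{A2} holds, then \eqref{L} holds with $Z=L^p$.
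\end{lemma}

\begin{proof}
Let $\delta=d(1/p-1/2)$, so that $0\le\delta<1/2$. We recall the transport estimate of \cite{CP,KT},
\begin{equation}\label{kin}
\|S_th\|_{L^{1/\delta}_tL^{p'}_xL^p_\xi}\lesssim\|h\|_{L^2}.
\end{equation}
It is trivial for $\delta=0$. For $\delta>0$, interpolation in \eqref{transdisp} shows that $S_tS_s^*=S_{t-s}$ maps $L^p_xL^{p'}_\xi$ to $L^{p'}_xL^p_\xi$ with norm $\lesssim|t-s|^{-2\delta}$. Then \eqref{kin} follows from the $TT^*$ method and the Hardy--Littlewood--Sobolev inequality.

Since $r\ge p'$ and $q_1\le1/\delta$, we deduce \eqref{L} from \eqref{domin}, Lemma \ref{basic} (i), H\"older's inequality on $I_0$, and \eqref{kin}.
\end{proof}

\begin{lemma}\label{glob}
If $q_2>2$, $2/q_2+d/r\le d/2$ and $r'\le p\le2$, then \eqref{G} holds for $(\Y,\Y)$ with $Z=L^p$ and any $q_1$.
\end{lemma}

\begin{proof}
If $s\in I_m$, $t\in I_n$ and $n-m\ge2$, then $t-s\ge(n-m)/2\ge1$. By Proposition \ref{disp},
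\[
|Q(\phi,\psi)|\lesssim\sum_{n-m\ge2}(n-m)^{-2/q_2}\|\phi\|_{L^1(I_m;L^{r'}L^{p'})}\|\psi\|_{L^1(I_n;L^{r'}L^{p'})}.
\]
We conclude by the discrete Hardy--Littlewood--Sobolev inequality, which is trivial for $q_2=\infty$, and by $L^{q_1'}(I_n)\subset L^1(I_n)$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{main} for $q_2,\tilde q_2>2$]
An admissible quadruple with $p>2$ remains admissible when $p$ is replaced by $2$, because $r\ge2$. By Lemma \ref{basic} (ii) we may therefore assume $p,\tilde p\le2$. Lemmas \ref{loc} and \ref{glob} then verify the hypotheses of Proposition \ref{glue}.
\end{proof}

\section{Strichartz estimates: endpoint case}\label{end}

There are two endpoints, $p=p_*$ and $q_2=2$. The first affects only \eqref{L} and the second only \eqref{G}, so they can be treated separately.

\begin{lemma}\label{locend}
If $d\ge2$, $q_1\le2$ and $r\ge p_*'$, then \eqref{L} holds with $Z=L^{p_*,2}$.
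\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 10.1]{KT}. Let $H$ be a Hilbert space and $(B_0,B_1)$ a Banach couple. Suppose that $U(t):H\to B_0^*$ is uniformly bounded and that $\|U(t)U(s)^*\|_{B_1\to B_1^*}\lesssim|t-s|^{-\gamma}$ for some $\gamma>1$. Then
\[
\Big\|\int U(t)^*G(t)\,dt\Big\|_H\lesssim\|G\|_{L^2_t(B_0,B_1)_{1/\gamma,2}}.
\]
By \eqref{transdisp} this applies to $U(t)=S_t$, with $H=B_0=L^2(\R^{2d})$, $B_1=L^1_xL^\infty_\xi$ and $\gamma=d$. Since $1-2/p_*'=1/d$, Lemma \ref{real} and duality give
\[
\|S_th\|_{L^2_tL^{p_*'}_xL^{p_*,2}_\xi}\lesssim\|h\|_{L^2}.
\]
We conclude as in Lemma \ref{loc}.
\end{proof}

If $q_2=2$, then \eqref{A1} forces $d\ge3$ and $r\ge r_*:=2d/(d-2)$. Assume $d\ge3$, and for small $|\alpha|$ define
\[
\X_\alpha=W(L^1,L^2)_tL^\rho_xL^{p_*'}_\xi,\qquad\frac1\rho=\frac1{r_*'}+\alpha.
\]

\begin{lemma}\label{block}
There is $\varepsilon>0$ with the following property. Let $J,L\subset\mathbb Z$ be intervals of cardinality $R$, separated by at least $R$ integers. If $\phi$ is supported in $\bigcup_{m\in J}I_m$ and $\psi$ in $\bigcup_{n\in L}I_n$, then for $|\alpha|,|\beta|\le\varepsilon$,
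\[
\Big|\sum_{m\in J,\,n\in L}\langle\Phi_m,\Psi_n\rangle\Big|\lesssim R^{-d(\alpha+\beta)/2}\|\phi\|_{\X_\alpha}\|\psi\|_{\X_\beta}.
\]
\end{lemma}

\begin{proof}
Call the left side $E$. On the supports we have $|t-s|\ge R$. Proposition \ref{disp} with $(p,r)=(1,\infty)$, followed by Cauchy--Schwarz in $m$ and $n$, gives
\[
E\lesssim R^{1-\frac d2}\|\phi\|_{W(L^1,L^2)L^1L^\infty}\|\psi\|_{W(L^1,L^2)L^1L^\infty}.
\]
Next let $2\le r_1,r_2<r_*$, and let $(q,r_1)$ be Schr\"odinger admissible, so that $q>2$. By Section \ref{nonend}, \eqref{dualphase} holds for the quadruple $(\infty,q,2,r_1)$. With H\"older's inequality in $m$, it gives
\[
\Big\|\sum_{m\in J}\Phi_m\Big\|_2\lesssim R^{\frac12-\frac1q}\|\phi\|_{W(L^1,L^2)L^{r_1'}L^2}.
\]
Arguing in the same way for $\psi$, we obtain
\[
E\lesssim R^{1-\frac d2+\frac d2(\frac1{r_1}+\frac1{r_2})}\|\phi\|_{W(L^1,L^2)L^{r_1'}L^2}\|\psi\|_{W(L^1,L^2)L^{r_2'}L^2}.
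\]
Interpolate the two bounds for $E$ with weights $1/d$ and $1-1/d$. The resulting exponent in $\xi$ is $2d/(d-1)=p_*'$. We choose $r_1,r_2$ by
\[
\Big(1-\frac1d\Big)\frac1{r_1}=\frac1{r_*}-\alpha,\qquad\Big(1-\frac1d\Big)\frac1{r_2}=\frac1{r_*}-\beta.
\]
This is possible for small $\alpha,\beta$, because $\alpha=0$ corresponds to $1/r_1=(d-2)/(2d-2)$, which lies strictly between $1/r_*$ and $1/2$. Since $d/r_*=d/2-1$, the resulting power of $R$ is $-d(\alpha+\beta)/2$.
\end{proof}

\begin{proposition}\label{globend}
For $d\ge3$ we have $|Q(\phi,\psi)|\lesssim\|\phi\|_{\X_0}\|\psi\|_{\X_0}$.
\end{proposition}

\begin{proof}
We follow the atomic argument of \cite[Section 5]{KT}. The set $\{n-m\ge2\}\subset\mathbb Z^2$ is the disjoint union of the squares $J\times L$ in which $J,L$ are dyadic intervals of the same cardinality $2^j$, $j\ge0$, with $J$ to the left of $L$, which are not adjacent but have adjacent parents. Let $Q_j$ be the contribution of the squares of side $2^j$. Each interval occurs in a bounded number of them. So Lemma \ref{block} and Cauchy--Schwarz give
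\begin{equation}\label{Qj}
|Q_j(\phi,\psi)|\lesssim2^{-jd(\alpha+\beta)/2}\|\phi\|_{\X_\alpha}\|\psi\|_{\X_\beta},\qquad|\alpha|,|\beta|\le\varepsilon.
\end{equation}

Let $N(s,x)=\|\phi(s,x,\cdot)\|_{L^{p_*'}}$, and let $N^*(s,\cdot)$ be its rearrangement in $x$. For $k\in\mathbb Z$, let $\phi^k$ be the restriction of $\phi$ to the set where
\[
N^*(s,2^{k+1})<N(s,x)\le N^*(s,2^k).
\]
Then $\phi=\sum_k\phi^k$ in $L^1_tL^2_z$. For fixed $s$ this set has measure at most $2^{k+1}$ in $x$. Therefore, with
\[
\gamma_k(s)=2^{k/r_*'}N^*(s,2^k),\qquad C_k=\|\gamma_k\|_{W(L^1,L^2)},
\]
we have $\|\phi^k\|_{\X_\alpha}\lesssim2^{k\alpha}C_k$. As $r_*'\le2$,
\[
\|(\gamma_k(s))_k\|_{\ell^2}\le\|(\gamma_k(s))_k\|_{\ell^{r_*'}}\lesssim\|N(s,\cdot)\|_{L^{r_*'}}.
\]
Minkowski's inequality on each $I_m$ then gives $\|(C_k)\|_{\ell^2}\lesssim\|\phi\|_{\X_0}$. Decompose $\psi=\sum_l\psi^l$ in the same way, with constants $D_l$.

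Apply \eqref{Qj} to $\phi^k,\psi^l$, with $\alpha,\beta=\pm\varepsilon$ of the most favourable signs. We find
\[
\sum_j|Q_j(\phi,\psi)|\lesssim\sum_j\Big(\sum_k2^{-\varepsilon|k-jd/2|}C_k\Big)\Big(\sum_l2^{-\varepsilon|l-jd/2|}D_l\Big).
\]
By Cauchy--Schwarz and Schur's test, this is $\lesssim\|(C_k)\|_{\ell^2}\|(D_l)\|_{\ell^2}$.
\end{proof}

\begin{proof}[Proof of the remaining estimates in Theorems \ref{main} and \ref{endpoint}]
By the inclusions we may assume that each of $Z,\tilde Z$ is either $L^p$ with $p_*<p\le2$, or $L^{p_*,2}$. Property \eqref{L} is given by Lemma \ref{loc} or Lemma \ref{locend}. If $q_2>2$, then \eqref{G} for $(\Y,\Y)$ is given by Lemma \ref{glob}. In the Lorentz case we apply that lemma with $p=p_*$ and use $L^{p_*',2}\subset L^{p_*'}$.

Suppose $q_2=2$. Then $r'\le r_*'$, and either $Z'=L^{p'}$ with $p'\le p_*'$ or $Z'\subset L^{p_*'}$. By Lemma \ref{basic} (i) and (ii),
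\[
\|VV^*\psi\|_{\X_0}\lesssim\|\psi\|_{\Y'}.
\]
Since $T_t^*VV^*=T_t^*$, the form $Q$ is unchanged when $VV^*$ is applied to its arguments. Hence Proposition \ref{globend} gives \eqref{G} for every pair of our spaces with $q_2=\tilde q_2=2$. Proposition \ref{glue} now applies in all cases.
\end{proof}

\section{Necessary conditions}\label{nec}

We test the estimates on operators instead of single functions. Let $\Sch^a$ denote the Schatten class, with $\Sch^\infty$ the space of bounded operators. For an operator $A$ from a Hilbert space into $L^2(\R^d)$, put
\[
h_A(t,z)=\|A^*e^{-it\Delta}g_z\|.
\]
If $A=\sum_j\nu_j\langle\cdot,e_j\rangle f_j$ with $(e_j)$ and $(f_j)$ orthonormal, then $\|A\|_{\Sch^a}=\|\nu\|_{\ell^a}$ and
\[
h_A(t,z)=\Big(\sum_j|\nu_j|^2|T_tf_j(z)|^2\Big)^{1/2}.
\]
For $2\le a<\infty$ consider the estimate
\begin{equation}\label{Sa}
\|h_A\|_\Y\lesssim\|A\|_{\Sch^a}.
\end{equation}

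\begin{lemma}\label{random}
For $a=2$, \eqref{Sa} is equivalent to $\|T_tu_0\|_\Y\lesssim\|u_0\|_{L^2}$.
\end{lemma}

\begin{proof}
One implication is the case of rank one. For the other, we may assume by monotone convergence that $A$ has finite rank. With independent random signs $\epsilon_j$, the inequalities of Khintchine and Minkowski give
\[
\|h_A\|_\Y\lesssim\mathbb E\,\Big\|T_t\sum_j\epsilon_j\nu_jf_j\Big\|_\Y\lesssim\|\nu\|_{\ell^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{necessary}
Let $Z=L^{p,\sigma}$, where $\sigma=p$ in the Lebesgue case. If \eqref{Sa} holds, then $q_2\ge a$ and
\begin{gather}
\frac2{q_2}+\frac dr\le\frac d2,\qquad\frac1{q_2}+\frac dr\le\frac da,\label{N1}\\
\frac1p+\frac1r\le\frac2a,\qquad d\Big(\frac1p-\frac1a\Big)\le\frac1{q_1},\label{N2}\\
d\Big(\frac1p-\frac1a\Big)\le\frac1a.\label{N3}
\end{gather}
Equality in \eqref{N3} requires $\sigma\ge a$, and is thus impossible for $Z=L^p$.
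\end{proposition}

\begin{proof}
We use superpositions of coherent states, as in \cite{FLLS}. For a bounded, compactly supported $\varphi\ge0$ on $\R^{2d}$, define $A$ on $L^2(\R^{2d})$ by $Af=V^*(\varphi f)$. Then $\|A\|_{\Sch^a}\le\|\varphi\|_{L^a}$, by interpolation between $a=2$ and $a=\infty$. Moreover
\begin{equation}\label{hA}
h_A(t,z)^2=\int k_t(z,w)^2\varphi(w)^2\,dw.
\end{equation}
By \eqref{twosided}, for $0\le t\le1$,
\begin{equation}\label{lower}
h_A(t,x,\xi)^2\gtrsim\int_{|\eta-\xi|\le1}\int_{|y-x+2t\eta|\le1}\varphi(y,\eta)^2\,dy\,d\eta.
\end{equation}
In what follows $N\to\infty$.

\emph{Proof of \eqref{N2}.} Let $\varphi$ be the characteristic function of $\{|y|\le6N,\ |\eta|\le2N\}$. By \eqref{lower}, $h_A\gtrsim1$ for $t\in I_0$ and $|x|,|\xi|\le N$. Thus $N^{d/r+d/p}\lesssim N^{2d/a}$.

Next take the characteristic function of $\{|y|\le6,\ |\eta|\le2N\}$. Then $h_A\gtrsim1$ for $0\le t\le1/N$, $|x|\le1$, $|\xi|\le N$. Thus $N^{d/p-1/q_1}\lesssim N^{d/a}$.

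\emph{Proof of \eqref{N3}.} We arrange that packets of every velocity pass through the unit ball during the whole interval $I_0$. Let $\Omega_\eta$ be the set of points at distance at most $2$ from the segment joining $0$ to $-2\eta$. Its measure is $\asymp1+|\eta|$. Put
\[
\varphi(y,\eta)=(1+|\eta|)^{-(d+1)/a}\quad\text{if }|\eta|\le2N\text{ and }y\in\Omega_\eta,
\]
and $\varphi=0$ elsewhere. Then
\[
\|\varphi\|_{L^a}^a\asymp\int_{|\eta|\le2N}(1+|\eta|)^{-d}\,d\eta\asymp\log N.
\]
If $t\in I_0$ and $|x|\le1$, every $y$ in \eqref{lower} belongs to $\Omega_\eta$. Hence
\[
h_A(t,x,\xi)\gtrsim(1+|\xi|)^{-(d+1)/a},\qquad t\in I_0,\ |x|\le1,\ |\xi|\le N.
\]
Whatever $q_1,q_2,r$ are, \eqref{Sa} therefore implies
\[
\big\|(1+|\xi|)^{-(d+1)/a}\chi_{\{|\xi|\le N\}}\big\|_{L^{p,\sigma}}\lesssim(\log N)^{1/a}.
\]
The left side is $\gtrsim N^{d/p-(d+1)/a}$, which gives \eqref{N3}. If $d/p=(d+1)/a$, it is $\asymp(\log N)^{1/\sigma}$, which gives $\sigma\ge a$. In that case $p<a$.

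\emph{The conditions on $q_2$.} These tests are adapted from the Lebesgue setting; cf. \cite{BHLNS}. Take first $A$ of rank one, associated with the function $u_0$ for which $\hat u_0=\chi_{\{|\omega|\le1/N\}}$. By \eqref{Tformula}, $|T_tu_0|\gtrsim N^{-d}$ for $|t|\le N^2/2$, $|x|\le N/2$, $|\xi|\le1$. Since $\|u_0\|_2\asymp N^{-d/2}$, we get $N^{2/q_2+d/r}\lesssim N^{d/2}$.

Next let $\varphi$ be the characteristic function of $\{|y|\le N,\ |\eta|\le1\}$. For $N\le t\le2N$, $|x|\le N$, $|\xi|\le1$, \eqref{kernel} gives $k_t^2\gtrsim N^{-d}$ on the support of $\varphi$. So $h_A\gtrsim1$ there by \eqref{hA}, and $N^{1/q_2+d/r}\lesssim N^{d/a}$. This proves \eqref{N1}.

Finally, define $A$ on $\mathbb C^N$ by $Ae_j=e^{-ijM\Delta}g$, where $M$ is a large integer. By \eqref{kernel}, $A^*A$ tends to the identity as $M\to\infty$. So $\|A\|_{\Sch^a}\le2N^{1/a}$ for large $M$. For $t\in I_{jM}$ and $|z|\le1$ we have $h_A(t,z)\ge k_{t-jM}(z,0)\gtrsim1$. Thus $N^{1/q_2}\lesssim N^{1/a}$.
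\end{proof}

It remains to exclude one point. We use the random walk argument of Montgomery-Smith \cite{MS}; see also \cite{Tao}.

\begin{lemma}\label{dtwo}
If $(q_2,r,d)=(2,\infty,2)$, the estimate $\|T_tu_0\|_\Y\lesssim\|u_0\|_{L^2}$ fails for every $q_1$ and $Z$.
\end{lemma}

\begin{proof}
For $t\in I_n$ we have $|T_nu_0|\le\K_{n-t}|T_tu_0|$. By \eqref{domin} and Lemma \ref{basic},
\[
\|T_nu_0\|_\infty\lesssim\|T_tu_0\|_\infty\lesssim\|T_tu_0\|_{L^\infty Z}.
\]
The estimate would thus imply $\sum_n\|T_nu_0\|_\infty^2\lesssim\|u_0\|_2^2$. By duality, for all points $x_n\in\R^2$,
\[
\Big\|\sum_{n=1}^Ne^{-in\Delta}g_{(x_n,0)}\Big\|_2^2\lesssim N.
\]
Let $(x_n)$ be a Gaussian random walk with $\mathbb E\,e^{i\omega\cdot(x_n-x_m)}=e^{-|n-m||\omega|^2}$. By \eqref{gauss}, the expectation of the left side is
\[
\sum_{m,n=1}^N\operatorname{Re}\frac1{1+|n-m|+i(n-m)}\gtrsim N\log N,
\]
a contradiction.
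\end{proof}

Lemma \ref{random}, Proposition \ref{necessary} with $a=2$, and Lemma \ref{dtwo} give all the necessary conditions in Theorems \ref{main} and \ref{endpoint}. Both theorems are now proved.

\section{An application to orthonormal systems}\label{appl}

We now show that the conditions of Proposition \ref{necessary} are also sufficient when $q_2>a$.

\begin{theorem}\label{ons}
Let $2\le a<q_2\le\infty$ and $1\le q_1,p,r\le\infty$, with $(d,q_2,r)\ne(1,4,\infty)$. The estimate
\begin{equation}\label{onsest}
\Big\|\Big(\sum_j|\nu_j|^2|Ve^{it\Delta}f_j|^2\Big)^{1/2}\Big\|_{W(L^{q_1},L^{q_2})_tL^r_xL^p_\xi}\lesssim\|\nu\|_{\ell^a}
\end{equation}
holds for all orthonormal systems $(f_j)$ in $L^2(\R^d)$ and all sequences $\nu$ if and only if \eqref{N1} and \eqref{N2} hold and \eqref{N3} holds with strict inequality.
\end{theorem}

By Proposition \ref{necessary}, \eqref{onsest} never holds if $q_2<a$. For $a>2$ we do not decide the case $q_2=a$, nor the triple $(d,q_2,r)=(1,4,\infty)$. For Lebesgue norms, the borderline $q_2=a$ is the subject of \cite{HT,Gong}.

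We shall use the theorem of Frank and Sabin \cite{FS}, which extends \cite{FLLS}. If $2/q+d/r=d/2$, $2\le r<2(d+1)/(d-1)$ (that is, $r<\infty$ if $d=1$) and $1/a=1/4+1/(2r)$, then
\begin{equation}\label{FS}
\Big\|\Big(\sum_j|e^{it\Delta}Ae_j|^2\Big)^{1/2}\Big\|_{L^q_tL^r_x}\lesssim\|A\|_{\Sch^a}.
\end{equation}
Here $(e_j)$ is any orthonormal basis of the domain of $A$; the sum does not depend on its choice.

\begin{lemma}\label{FSlemma}
For $q,r,a$ as in \eqref{FS}, the estimate \eqref{onsest} holds with $(q_1,q_2,p)=(q,q,2)$ and with $(q_1,q_2,p)=(\infty,q,a)$.
\end{lemma}

\begin{proof}
Let $\varrho_A(t,x)=\sum_j|e^{it\Delta}Ae_j(x)|^2$. By Plancherel's theorem, $\|h_A(t,x,\cdot)\|_2^2$ is a constant multiple of $(\varrho_A(t,\cdot)*g^2)(x)$. The first claim follows from Young's inequality and \eqref{FS}.

For the second, let $m(\omega)=e^{-|\omega|^2/4}$ and $A_\xi=m(D-\xi)A$. By \eqref{Tformula}, $h_A(t,x,\xi)$ is a constant multiple of the $\ell^2_j$ norm of
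\[
\big[e^{i(t-s)\Delta}m(D-\xi)\big]e^{is\Delta}A_\xi e_j(x).
\]
The operator in brackets is a convolution whose kernel is, in modulus, a translate of $|e^{i(t-s)\Delta}\F^{-1}m|$. Its $L^1$ norm is bounded uniformly in $\xi$ and $|t-s|\le1$. Hence, for all $s\in I_n$,
\[
\sup_{t\in I_n}\|h_A(t,\cdot,\xi)\|_{L^r}\lesssim\|\varrho_{A_\xi}(s,\cdot)^{1/2}\|_{L^r}.
\]
By \eqref{FS}, $\|h_A(\cdot,\cdot,\xi)\|_{W(L^\infty,L^q)L^r}\lesssim\|A_\xi\|_{\Sch^a}$. In the present range $q,r\ge a$, so Minkowski's inequality gives
\[
\|h_A\|_{W(L^\infty,L^q)L^rL^a}\lesssim\big\|\,\|A_\xi\|_{\Sch^a}\big\|_{L^a_\xi}\lesssim\|A\|_{\Sch^a}.
\]
The last inequality is immediate for $a=2$ and $a=\infty$, and follows in general by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ons}]
Necessity is Proposition \ref{necessary}. For sufficiency, let $\mathcal E$ be the set of points $(1/a,1/q_1,1/q_2,1/p,1/r)$ for which \eqref{onsest} holds. It is convex, by Lemma \ref{basic} (iii) applied to $\nu\mapsto(\nu_jT_tf_j)_j$. It contains the origin, by Bessel's inequality. By Lemma \ref{random}, it contains the points with $a=2$ given by Theorem \ref{main}.

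The formula $g_z=\int\langle g_z,g_w\rangle g_w\,dw$ gives $h_A\le\K_0h_A$. So \eqref{onsest} persists when $p$ or $r$ is increased, and it clearly persists when $q_1$ is decreased. Since $r\ge a$ by \eqref{N1}, we may assume
\[
p\le a,\qquad\frac1{q_1}=d\Big(\frac1p-\frac1a\Big).
\]
If $d=1$ we may also assume $r<\infty$. Indeed, if $r=\infty$ then $q_2>4$, and the three conditions involving $r$ are strict inequalities.

Apart from $a\ge2$ and the first inequality in \eqref{N1}, all the hypotheses are homogeneous in the reciprocal exponents. Dilate the given point away from the origin until one of these two becomes an equality. By convexity it suffices to treat the dilated point. If it has $a=2$, Theorem \ref{main} applies. Otherwise we describe it by the affine coordinates
\[
\alpha=\frac2{q_2}=d\Big(\frac12-\frac1r\Big),\qquad\beta=d\Big(\frac12-\frac1a\Big)>0,\qquad\gamma=\frac1{q_1}=d\Big(\frac1p-\frac1a\Big).
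\]
In these coordinates the hypotheses read
\begin{equation}\label{coords}
2\beta\le\alpha<1-\frac{2\beta}d,\qquad0\le\gamma\le\alpha-\beta,\qquad\gamma<\frac12-\frac\beta d,
\end{equation}
together with $\alpha<1/2$ if $d=1$. Two families of points are known to belong to $\mathcal E$:
\begin{itemize}
\item[(a)] $(2\beta_1,\beta_1,\gamma_1)$ with $0\le\gamma_1\le\beta_1<d/(2d+2)$, by Lemma \ref{FSlemma} and convexity;
\item[(b)] $(\alpha_0,0,\gamma_0)$ with $0\le\gamma_0\le\alpha_0<1$ and $\gamma_0<1/2$, and with $\alpha_0<1/2$ if $d=1$, by Theorem \ref{main}.
\end{itemize}
Put $\lambda=2\beta+2\beta/d$. By \eqref{coords},
\[
0\le\alpha-2\beta<1-\lambda,\qquad(\gamma-\beta)_+<\frac{1-\lambda}2,
\]
and $\alpha-2\beta<(1-\lambda)/2$ if $d=1$. Increase $\lambda$ slightly, keeping these strict inequalities, and write
\[
(\alpha,\beta,\gamma)=\lambda\,\frac{(2\beta,\beta,\min\{\beta,\gamma\})}{\lambda}+(1-\lambda)\,\frac{(\alpha-2\beta,0,(\gamma-\beta)_+)}{1-\lambda}.
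\]
The first fraction is of type (a). The second is of type (b), because $(\gamma-\beta)_+\le\alpha-2\beta$. Hence the given point belongs to $\mathcal E$.
\end{proof}

\end{document}
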